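\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\pf}{\smallskip\noindent{\it Proof : }}
\newcommand{\pff}{\hfill$\square$\smallskip}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{defi}[prop]{Definition}

\title{An elementary proof of Ferenczi's theorem on minimal subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V. Ferenczi proved that a Banach space has a minimal subspace as soon as each
of its subspaces contains a basic sequence which embeds into all its
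subsequences. We give a short proof of this theorem by Baire category and a
pigeonhole argument on $\omega_1$. It uses no games, no Ramsey theory, and
neither Gowers' dichotomy nor hereditarily indecomposable spaces. The
minimal/tight dichotomy of Ferenczi and Rosendal follows from the same argument.
\end{abstract}

A Banach space is {\em minimal} if each of its subspaces contains an isomorphic
copy of it. Tsirelson's space has no minimal subspace, so some regularity is
needed to produce one. A.M. Pelczar \cite{P} showed that saturation with
subsymmetric sequences is enough. V. Ferenczi \cite{F} replaced subsymmetry by
a much weaker, purely isomorphic condition (Theorem \ref{main} below). Using a
result of C. Rosendal \cite{R1}, he deduced that non-ergodic spaces have minimal
subspaces.

\medskip

The proof in \cite{F} first reduces the problem to block-sequences, by means of
Gowers' dichotomy \cite{G}, the theory of hereditarily indecomposable spaces
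\cite{GM} and James' theorem. Two diagonalizations make the constants uniform.
The theorems of Jankov--von Neumann and Silver then provide a continuous choice
of embeddings, which is turned into winning strategies for two infinite games.
Two stabilizations and an induction conclude.

A second approach is the minimal/tight dichotomy of Ferenczi and Rosendal
\cite{FR}, later extended in \cite{R2}, \cite{CRF} and \cite{CF}. It is proved
by developing the same games, and it implies the theorem once the reduction to
block-sequences has been made.

\medskip

The first section of this article gives a proof in two steps. In the first
step, Baire category provides inside each block-subspace a countable family of
finite-dimensional embeddings which can always be extended far out on the basis.
This works for arbitrary basic sequences, at the cost of one linear functional
in Lemma \ref{kernel}, so the reduction to block-sequences disappears. In the
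second step we assume that there is no minimal subspace and build a chain of
$\omega_1$ subspaces witnessing this. The finite-dimensional embeddings must
repeat along the chain, and the repetitions give a contradiction. Neither step
needs uniform constants or a measurable choice of embeddings. The second section
derives the dichotomy of \cite{FR} in a few lines.

Several ideas come from earlier work. The alternating induction over countably
many finite configurations is due to Pelczar \cite{P}, who built on Maurey
\cite{M}. She also used a chain of length $\omega_1$, to prove her stabilization
lemma; here one such chain replaces both applications of that lemma. Definition
\ref{system} is a static version of a winning strategy in the asymptotic games
of \cite{F} and \cite{FR}, and the composition of two such strategies is taken
from those papers. The connection between tightness and category is due to
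Ferenczi and Godefroy \cite{FG}. Following non-meager sets through countable
partitions is the familiar device for unfolding the Banach--Mazur game \cite{K},
and the ultrafilter limit in Lemma \ref{kernel} resembles a compactness argument
of Miller \cite{Mi}.

\medskip

We end this introduction with notation. Banach spaces are real or complex and
infinite-dimensional, and their subspaces are closed and infinite-dimensional
unless we say otherwise. The closed span of $(x_n)_{n\in A}$ is written
$[x_n]_{n\in A}$. A linear map $t$ is a {\em $c$-embedding} if
$c^{-1}\norm{x}\leq\norm{tx}\leq c\norm{x}$ on its domain. The set $2^{\N}$ of
subsets of $\N=\{1,2,\ldots\}$ carries the product topology.

Let $\F$ be $\Q$ in the real case and $\Q+i\Q$ in the complex case. In a space
$X$ with a basis, a {\em rational block-subspace} is the $\F$-linear span $M$ of
an infinite block-sequence $(b_i)$ with coordinates in $\F$. Thus $M$ is a
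countable $\F$-vector space, and its finite-dimensional subspaces and the linear
maps between them are understood over $\F$. We write $\overline M$ for its
closure and $M^{>n}$ for the $\F$-span of $(b_i)_{i>n}$. We write $N\subset^*M$
if $N^{>n}\subset M$ for some $n$; this relation is transitive. Every
$\subset^*$-decreasing sequence $(M_k)$ has a $\subset^*$-lower bound, spanned
by any successive non-zero vectors $x_k\in M_1\cap\ldots\cap M_k$.

From Banach space theory we need two textbook facts (\cite{LT}, 1.a.5, 1.a.9 and
1.a.11). Every Banach space contains a basic sequence. If $Z$ is a subspace of
$\overline M$, there is a rational block-subspace $N\subset M$ such that
$\overline N$ embeds into $Z$.

\section{Systems of embeddings and minimal subspaces.}

A basic sequence $(x_n)$ {\em embeds into its subsequences} if $[x_n]_{n\in\N}$
embeds isomorphically into $[x_n]_{n\in A}$ for every infinite $A\subset\N$.

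\begin{theo}[Ferenczi \cite{F}]\label{main}
Let $X$ be a Banach space, every subspace of which contains a basic sequence
which embeds into its subsequences. Then $X$ has a minimal subspace.
\end{theo}

The two steps of the proof are linked by the following notion.

\begin{defi}\label{system}
Let $Y$ and $M$ be rational block-subspaces and $c\in\N$. A {\em $c$-system from
$Y$ to $M$} is a set $S$ of $c$-embeddings of finite-dimensional subspaces of
$Y$ into $M$, which contains the map $0$ with domain $\{0\}$ and has the
following property. For all $t\in S$, $n\in\N$ and finite-dimensional
$E\subset Y$, there is an extension $t'\in S$ of $t$ such that
$$E\subset\dom t'\qquad\mbox{and}\qquad \im t'\subset \im t+M^{>n}.$$
We say that $M$ {\em carries a system} if there is a $c$-system from $Y$ to $M$
for some $c$ and some rational block-subspace $Y\subset M$.
\end{defi}

For the next two statements, fix a rational block-subspace $M$ spanned by a
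block-sequence $(b_i)$. Let $b_i^*$ be the coordinate functionals on
$\overline M$, and $P_k$ the basis projection onto $[b_i]_{i\leq k}$. Call a
normalized basic sequence $(l_n)$ in $\overline M$ {\em adapted} if there are
scalars $v_i$ such that
$$\sum_n|b_i^*(l_n)-v_i|<\infty\qquad\mbox{for every } i.$$
By diagonal extraction, every normalized basic sequence in $\overline M$ has an
adapted subsequence.

\begin{lemm}\label{kernel}
Let $(l_n)$ be adapted, $L$ a Banach space and $\cA\subset2^{\N}$ a non-meager
set. Let $T_A:L\rightarrow[l_n]_{n\in A}$, $A\in\cA$, be uniformly bounded
operators. Then $L$ has a linear subspace $H$ of finite codimension such that,
for all finite $G\subset H$, $k\in\N$ and $\epsilon>0$, the set
$$\{A\in\cA:\ \norm{P_kT_Ay}<\epsilon\mbox{ for all }y\in G\}$$
is non-meager.
\end{lemm}

\pf There is a finite $u\subset\N$ such that $\cA\cap V$ is non-meager for every
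neighborhood $V$ of $u$. Otherwise, since the finite sets form a countable dense
subset of $2^{\N}$, the trace of $\cA$ on some dense open set would be meager,
and so would $\cA$. The sets $(\cA\cap V)\setminus{\mathcal N}$, where $V$ is a
neighborhood of $u$ and ${\mathcal N}$ is meager, therefore form a filter base.
Extend it to an ultrafilter $\cU$ on $\cA$. Then $\cU$ converges to $u$ and has
no meager member. All limits below are taken in $A$ along $\cU$.

If all $v_i$ vanish, let $g=0$. Otherwise fix $p$ with $v_p\neq0$ and let
$g=b_p^*/v_p$. In both cases the functionals $f_i=b_i^*-v_ig$ satisfy
$\sum_n|f_i(l_n)|<\infty$. Let $l_n^*$ be the coordinate functionals of $(l_n)$
and put
$$H=\{y\in L:\ \lim g(T_Ay)=0,\mbox{ and }\lim l_n^*(T_Ay)=0
\mbox{ for all }n\in u\}.$$
This subspace has codimension at most $|u|+1$.

Let $y\in H$. If $n\notin u$, then $l_n^*(T_Ay)=0$ for $A$ close to $u$. So the
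scalars $l_n^*(T_Ay)$ tend to $0$ for every $n$, and they are bounded uniformly
in $n$ and $A$. As $(f_i(l_n))_n$ is absolutely summable, for each $i$ we get
$$b_i^*(T_Ay)=v_i\,g(T_Ay)+\sum_n l_n^*(T_Ay)f_i(l_n)\longrightarrow0.$$
Hence $\lim\norm{P_kT_Ay}=0$, and the set in the statement belongs to $\cU$.
\pff

\begin{prop}\label{existence}
Let $(l_n)$ be adapted. Assume that some Banach space $L$ embeds into
$[l_n]_{n\in A}$ for all $A$ in a non-meager subset of $2^{\N}$. Then $M$
carries a system.
\end{prop}

\pf Replacing $L$ by an isomorphic copy, assume $L\subset\overline M$. A
countable union of meager sets is meager, so there are $C\in\N$, a non-meager
set $\cA$, and $C$-embeddings $T_A:L\rightarrow[l_n]_{n\in A}$ for $A\in\cA$.
Let $K=\sup_k\norm{P_k}$ and $\delta=1/(4C)$, and fix $\epsilon_i>0$ with
$4K\sum_i\epsilon_i\leq\delta$.

We construct unit vectors $y_k\in L$, successive vectors $w_k\in M$ with
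$\norm{y_k-w_k}<\epsilon_k$, and finite sets
$\{\emptyset\}=\Sigma_0\subset\Sigma_1\subset\ldots$ Each $\sigma\in\Sigma_k$
will be a sequence $(z_1,\ldots,z_j)$ in $M$, with $j\leq k$, such that
\begin{itemize}
\item[(a)] the set
$\cA_\sigma=\{A\in\cA:\norm{T_Ay_i-z_i}<\epsilon_i\mbox{ for all }i\leq j\}$ is
non-meager;
\item[(b)] $y_{j+1},\ldots,y_k\in H_\sigma$, where $H_\sigma$ is a subspace
given by Lemma \ref{kernel} for $\cA_\sigma$, chosen once and for all.
\end{itemize}

At step $k\geq1$, take $m$ with $w_1,\ldots,w_{k-1}\in[b_i]_{i\leq m}$. Choose a
unit vector $y_k$ in $\ker P_m\cap\bigcap_{\sigma\in\Sigma_{k-1}}H_\sigma$,
which has finite codimension in $L$. Then choose $w_k\in M^{>m}$ with
$\norm{y_k-w_k}<\epsilon_k$.

Let $\sigma=(z_1,\ldots,z_j)\in\Sigma_{k-1}$. Since $y_{j+1},\ldots,y_k$ lie in
$H_\sigma$, the set of $A\in\cA_\sigma$ with $\norm{P_kT_Ay_i}<\epsilon_i$ for
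$j<i\leq k$ is non-meager. As $M^{>k}$ is dense in $\ker P_k$, each such $A$
belongs to $\cA_{\sigma'}$ for some extension
\begin{equation}\label{ext}
\sigma'=(z_1,\ldots,z_j,z_{j+1},\ldots,z_k),\qquad z_{j+1},\ldots,z_k\in M^{>k}.
\end{equation}
There are countably many such extensions, so one of them satisfies (a). We
obtain $\Sigma_k$ by adding to $\Sigma_{k-1}$ one such $\sigma'$ for each
$\sigma\in\Sigma_{k-1}$. This ends the construction.

Let $Y$ be the $\F$-span of $(w_k)$. For
$\sigma=(z_1,\ldots,z_j)\in\bigcup_k\Sigma_k$, define $t_\sigma$ on the
$\F$-span of $w_1,\ldots,w_j$ by $t_\sigma w_i=z_i$. Each $\sigma$ receives an
extension (\ref{ext}) at every sufficiently late step $k$, so the maps
$t_\sigma$ have the extension property of Definition \ref{system}. Also
$t_\emptyset=0$.

Finally let $w=\sum_{i\leq j}a_iw_i$ and $y=\sum_{i\leq j}a_iy_i$, and pick
$A\in\cA_\sigma$. Since $\norm{w_i}\geq1/2$, we have $|a_i|\leq4K\norm{w}$.
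Therefore $\norm{y-w}\leq\delta\norm{w}$ and
$\norm{T_Ay-t_\sigma w}\leq\delta\norm{w}$, which gives
$$\Big(\frac{1-\delta}{C}-\delta\Big)\norm{w}\leq\norm{t_\sigma w}
\leq\big(C(1+\delta)+\delta\big)\norm{w}.$$
So the maps $t_\sigma$ form a $2C$-system from $Y$ to $M$.
\pff

We come to the second step.

\begin{prop}\label{chain}
Let $X$ be a Banach space with a basis. If every rational block-subspace of $X$
carries a system, then $X$ has a minimal subspace.
\end{prop}

\pf Suppose that it has none. For $\alpha<\omega_1$ we choose rational
block-subspaces $M_\alpha\supset Y_\alpha\supset M_{\alpha+1}$ and a
$c_\alpha$-system $S_\alpha$ from $Y_\alpha$ to $M_\alpha$, so that
$M_\gamma\subset^*M_\alpha$ whenever $\alpha<\gamma$, and
\begin{equation}\label{no}
\overline{Y_\alpha}\mbox{ does not embed into }\overline{M_{\alpha+1}}.
\end{equation}
Start with any $M_0$. Given $M_\alpha$, the hypothesis provides $Y_\alpha$,
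$c_\alpha$ and $S_\alpha$. Not being minimal, $\overline{Y_\alpha}$ fails to
embed into one of its subspaces $Z$, and we take $M_{\alpha+1}\subset Y_\alpha$
such that $\overline{M_{\alpha+1}}$ embeds into $Z$. At a limit ordinal, take a
$\subset^*$-lower bound along a cofinal sequence.

Now put
$$R_\alpha=\{(c_\alpha,t,E):\ t\in S_\alpha,\
E\mbox{ a finite-dimensional subspace of }Y_\alpha\}.$$
Altogether there are only countably many such triples. So there is
$\alpha_0<\omega_1$ such that the triples which lie in only countably many
$R_\alpha$ lie in none with $\alpha\geq\alpha_0$. The set
$R=\bigcup_{\alpha\geq\alpha_0}R_\alpha$ is countable, so it is exhausted before
some stage $\beta$ with $\alpha_0<\beta<\omega_1$. Thus
\begin{equation}\label{repeat}
R=\bigcup_{\alpha_0\leq\alpha<\beta}R_\alpha=\bigcup_{\gamma>\beta}R_\gamma.
\end{equation}

Let $c=c_\beta$. We construct maps $s_k\in S_\beta$ and $t_k$, each extending
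its predecessor, such that $\dom s_k$ contains the first $k$ terms of the
block-sequence spanning $Y_\beta$, and
$$(c,t_k,\{0\})\in R,\qquad \im s_k\subset\dom t_k,\qquad
\im t_k\subset M_{\beta+1}.$$
Since $R_\beta\subset R$, we may start with $s_0=t_0=0$. Assume that $s_k$ and
$t_k$ are given.

By (\ref{repeat}) there is $\alpha$ with $\alpha_0\leq\alpha<\beta$,
$c_\alpha=c$ and $t_k\in S_\alpha$. We have
$\im s_k\subset\dom t_k\subset Y_\alpha$ and
$M_\beta\subset^*M_{\alpha+1}\subset Y_\alpha$. So $s_k$ has an extension
$s_{k+1}\in S_\beta$, defined on the first $k+1$ terms of the block-sequence,
whose image $E$ is contained in $Y_\alpha$.

The triple $(c,t_k,E)$ lies in $R_\alpha$. By (\ref{repeat}) it also lies in
$R_\gamma$ for some $\gamma>\beta$, which means that $c_\gamma=c$,
$t_k\in S_\gamma$ and $E\subset Y_\gamma$. We have $\im t_k\subset M_{\beta+1}$
and $M_\gamma\subset^*M_{\beta+1}$. So $t_k$ has an extension
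$t_{k+1}\in S_\gamma$, defined on $E$, whose image is contained in
$M_{\beta+1}$. As $(c,t_{k+1},\{0\})\in R_\gamma\subset R$, the induction is
complete.

All $s_k$ and $t_k$ are $c$-embeddings. Hence
$(\bigcup_kt_k)\circ(\bigcup_ks_k)$ is a $c^2$-embedding of $Y_\beta$ into
$M_{\beta+1}$. It extends by continuity to an embedding of $\overline{Y_\beta}$
into $\overline{M_{\beta+1}}$, contradicting (\ref{no}).
\pff

\smallskip\noindent{\it Proof of Theorem \ref{main} : }
Passing to a subspace, assume that $X$ has a basis. Let $M$ be a rational
block-subspace. Choose a basic sequence in $\overline M$ which embeds into its
subsequences, and let $L$ be its closed span. Normalize this sequence and
extract an adapted subsequence $(l_n)$. Then $L$ embeds into $[l_n]_{n\in A}$
for every infinite $A$, and by Baire's theorem the infinite sets form a
non-meager subset of $2^{\N}$. By Proposition \ref{existence}, $M$ carries a
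system. Since $M$ was arbitrary, Proposition \ref{chain} applies.
\pff

\section{The dichotomy between minimality and tightness.}

Following \cite{FR}, a basic sequence $(x_n)$ is {\em tight} if for every Banach
space $L$ there are successive non-empty intervals $I_1<I_2<\ldots$ such that
$L$ does not embed into $[x_n]_{n\in A}$ whenever $A$ misses infinitely many
$I_k$. By \cite{FG}, Proposition 3.1, this holds exactly when the set
$$\{A\subset\N:\ L\mbox{ embeds into }[x_n]_{n\in A}\}$$
is meager for every $L$. Proposition \ref{existence} asks only for a non-meager
set of embeddings, so we also obtain the following statement, which contains the
third dichotomy of \cite{FR}.

\begin{coro}
A Banach space without minimal subspaces has a subspace $W$ with a tight basis,
such that moreover every basic sequence in $W$ has a tight subsequence.
\end{coro}

\pf We may assume that the space has a basis. By Proposition \ref{chain}, some
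rational block-subspace $M$, spanned by a block-sequence $(b_i)$, carries no
system. Let $W=\overline M$. By Proposition \ref{existence}, every adapted
sequence in $W$ is tight. The basis $(b_n/\norm{b_n})$ is adapted, with all
$v_i=0$, and every normalized basic sequence in $W$ has an adapted subsequence.
\pff

\end{document}
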